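# Convex normal sequential effect algebras are unit intervals of JB-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential effect algebras axiomatize the Lüders product $\sqrt a\,b\sqrt a$. Westerbaan, Westerbaan and van de Wetering asked whether every convex normal sequential effect algebra is the unit interval of a JB-algebra. We prove that it is, and that countable completeness already suffices. We assume no finite dimensionality, no continuity in the first variable, no normal states and no extra axiom on idempotents.

## 1. The problem and the result

A *convex effect algebra* is, up to isomorphism, the interval $E=[0,1]$ in an ordered real vector space with order unit $1$ [GP]. Put $a'=1-a$. For a binary operation $\circ$ on $E$, write $a\mid b$ ("$a$ and $b$ commute") if $a\circ b=b\circ a$. Following Gudder and Greechie [GG], $E$ is a *sequential effect algebra* (SEA) if:

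- **(S1)** $a\circ(b+c)=a\circ b+a\circ c$ whenever $b+c\le1$.
- **(S2)** $1\circ a=a$.
- **(S3)** If $a\circ b=0$, then $b\circ a=0$.
- **(S4)** If $a\mid b$, then $a\mid b'$ and $a\circ(b\circ c)=(a\circ b)\circ c$ for all $c$.
- **(S5)** If $c\mid a$ and $c\mid b$, then $c\mid a\circ b$, and $c\mid a+b$ whenever $a+b\le1$.

It is a *$\sigma$-SEA* if in addition:

- **(S6)** Every increasing sequence $(b_n)$ has a supremum $b$, with $a\circ b=\sup_n a\circ b_n$ for all $a$. If $a\mid b_n$ for all $n$, then $a\mid b$.

It is *normal* if (S6) holds for all increasing nets.

The unit interval of a JBW-algebra is a convex normal SEA under $a\circ b=U_{\sqrt a}\,b$, where $U$ is the quadratic representation [W3]. In [WWW], A. Westerbaan, B. Westerbaan and van de Wetering ask whether all convex normal SEAs come from JB-algebras.

**Previous results.** Van de Wetering showed that a convex $\sigma$-SEA has a spectral theorem and a homogeneous cone [W1]. Spectrality was studied further by Jenčová and Pulmannová [JP]. Jordan structure was known in two situations:

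1. The space is finite-dimensional and $a\mapsto a\circ b$ is norm continuous [W2]. The proof uses the Koecher–Vinberg theorem.
2. The dimension is arbitrary, but further axioms on idempotents are assumed, namely that the product is "compressible" and "quadratic" [W2, W4, WW].

We answer the question in full.

**Theorem.** *Every convex $\sigma$-SEA $E$ is the unit interval of a monotone $\sigma$-complete unital JB-algebra $(V,*)$ in which*
$$a\circ b=a*b\quad\text{if }a\mid b,\qquad p\circ b=U_pb\quad\text{if }p\circ p=p .$$
*If $E$ is normal, then $V$ is monotone complete. If $E$ also has a separating set of normal states, then $V$ is a JBW-algebra.*

*Conversely, the unit interval of a monotone complete (respectively $\sigma$-complete) unital JB-algebra is a convex normal SEA (respectively $\sigma$-SEA).*

With the decomposition theorem of [WWW], it follows that every normal SEA is a direct sum of a complete Boolean algebra, the unit interval of a monotone complete JB-algebra, and a purely almost-convex normal SEA.

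One cannot conclude that $a\circ b=U_{\sqrt a}\,b$ for all $a$, since Hilbert space effects carry other sequential products [LW]. For invertible $a$, however, the map $b\mapsto U_{\sqrt a}^{-1}(a\circ b)$ is a unital order automorphism, and hence a Jordan automorphism.

**Method.** We use the key idea of Niestegge [N1]. Lüders conditioning on an event $p$ is treated as a positive projection $L_p$ on an order unit space, without assuming that it is an Alfsen–Shultz compression. The operators $T_p=\frac12(I+L_p-L_{p'})$ then assemble into a Jordan product once one knows the identity
$$L_pq+L_{p'}q'=L_qp+L_{q'}p'. \tag{A1}$$
This identity goes back to Alfsen and Shultz [AS1]. It is a postulate in [N1], and it appears as an extra hypothesis in a preprint version of [W2]. Our task is to derive it.

Section 3 shows that Schur complements are homogeneous of degree two up to a central defect. Section 4 proves a rigidity theorem for cones of rank two. Section 5 uses this theorem and (S6) to show that the defect is zero. Section 6 deduces (A1) and the Theorem.

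## 2. Preliminaries

Let $E$ be a convex $\sigma$-SEA. We use the following known facts [GG, W1, WWW].

**(P1)** $E$ is the unit interval of a norm complete, monotone $\sigma$-complete order unit space $V$. For $a\in V_+$ there is a positive linear map $L_a$ on $V$, with $L_ab=a\circ b$ for $a,b\in E$. It satisfies $L_a1=a$ and $L_{\lambda a}=\lambda L_a$ for $\lambda\ge0$, and it preserves suprema of bounded increasing sequences.

**(P2)** A set of pairwise commuting effects lies in a closed subspace $C\cong C(X)$, the span of its bicommutant, on which $\circ$ is the pointwise product. For $a,b\in C_+$ we have $L_aL_b=L_{ab}$. The space $C$ is closed under suprema of bounded increasing sequences. In particular it contains the *support* $\lceil a\rceil=\sup_n\min(na,1)$ of each $a\in C_+$, which is the indicator function of the closure of $\{a>0\}$.

**(P3)** Idempotent effects are called *projections*. For a projection $p$ and an effect $a$, the conditions $a\le p$, $L_pa=a$ and $L_{p'}a=0$ are equivalent, and they imply $a\mid p$. The *corner* $V(p)=L_pV$ has order unit $p$, and $[0,p]$ is again a convex $\sigma$-SEA.

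For $a\ge0$ it follows that
$$a\in V(p)\iff L_{p'}a=0\iff\lceil a\rceil\le p .$$
The projections form a lattice, with $p\vee q=\lceil p+q\rceil$. We write $p\perp q$ if $p\le q'$. By (P2), the *simple* elements, meaning linear combinations of mutually orthogonal projections, are dense in $V$.

Let $\Omega=\{u:u\ge\varepsilon1\text{ for some }\varepsilon>0\}$. For $u\in\Omega$, the map $L_u$ is an order automorphism with inverse $L_{u^{-1}}$.

For $p\perp q$ put
$$\Pi_{p,q}=L_{p+q}-L_p-L_q .$$
This is an idempotent operator of norm at most $2$, with range
$$V(p,q)=\{x\in V(p+q):L_px=L_qx=0\}.$$
If $p_1,p_2\le p$ commute and $q_1,q_2\le q$ commute, then (P2) gives
$$\Pi_{p_1,q_1}\Pi_{p_2,q_2}=\Pi_{p_1p_2,\,q_1q_2}.$$

Write $W_p=V(p,p')$, so that $V=V(p)\oplus W_p\oplus V(p')$. Then $W_p=0$ if and only if $p$ is *central*, that is, commutes with all effects. Indeed, if $W_p=0$, every effect $a=L_pa+L_{p'}a$ is a sum of two effects commuting with $p$. If $p$ is central, then $L_pa+L_{p'}a=a\circ p+a\circ p'=a$.

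**Lemma 2.1.** *Let $u\in\Omega$ and let $p$ be a projection. The set $\{c\in V(p):c\le u\}$ has a largest element $b$. If $q=\lceil u-b\rceil$, then for all projections $s\le p$ and $t\le q$,*
$$V(q\vee s)\cap V(p)=V(s),\qquad V(p\vee t)\cap V(q)=V(t).$$

*Proof.* Let $g=L_u$ and let $r$ be a projection. The cone $gV(r)_+$ consists of the positive elements dominated by a multiple of $gr$. Like $V(r)_+$, it is closed under suprema of bounded increasing sequences, so it contains $\lceil gr\rceil$. Hence $gV(r)=V(\lceil gr\rceil)$. The same holds for $g^{-1}$, so $\hat g(r)=\lceil gr\rceil$ is an automorphism of the projection lattice.

Write $p=\hat g(p_0)$ and put $b=gp_0$. If $c\in V(p)$ and $c\le u$, then $g^{-1}c=L_{p_0}g^{-1}c\le p_0$, so $c\le b$. Also $q=\hat g(p_0')$. After applying $g^{-1}$, the two identities become the same identities for the pair $p_0,p_0'$. These hold because $L_{p_0'+s_0}L_{p_0}=L_{s_0}$ for $s_0\le p_0$, and symmetrically. ∎

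**Lemma 2.2.** *Let $e$ be a projection and $a\in V(e)_+$. If $L_ta\in V(e)$ for every projection $t$, then $V(\lceil a\rceil,e')=0$.*

*Proof.* Put $s=\lceil a\rceil$. Given $t$, let $t_1=\lceil L_ta\rceil$, which lies below both $t$ and $e$. Then $L_{t-t_1}a=L_{t-t_1}L_ta=0$, so $t-t_1\le s'$. Thus every projection lies in $V(e)+V(s')$. The operator $\Pi_{s,e'}$ vanishes on both summands, so it vanishes on $V$ by density. ∎

## 3. Schur complements

For a projection $e$ let
$$O_e=\{x\in W_e: e+x+c\in\Omega\text{ for some }c\in V(e')\}.$$
This set is convex and contains the open unit ball of $W_e$.

Given $x\in O_e$, choose $u=e+x+c_0\in\Omega$ and apply Lemma 2.1 with $p=e'$. Put $f_e(x)=c_0-b$. Then
$$e+x+c\ge0\iff c\ge f_e(x)\qquad(c\in V(e')). \tag{3.1}$$
In particular $f_e(x)$ does not depend on $c_0$. Put $\gamma_e(x)=e+x+f_e(x)=u-b$. The conclusions of Lemma 2.1 hold for $p=e'$ and $q=\lceil\gamma_e(x)\rceil$. Since $u\le\gamma_e(x)+\|b\|e'$,
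$$\gamma_e(x)+\varepsilon e'\in\Omega\qquad(\varepsilon>0). \tag{3.2}$$

We have $f_e(x)=L_{e'}\gamma_e(x)\ge0$ and $f_e(0)=0$. If $f_e(x)=0$, then $\gamma_e(x)\in V(e)$, so $x=0$.

**Lemma 3.1.** *Let $e+r+s=1$ be projections and let $x\in O_e$. Then $x_r:=\Pi_{e,r}x=L_{e+r}x$ lies in $O_e$, and*
$$L_rf_e(x)=f_e(x_r),\qquad L_{e+r}\gamma_e(x)=\gamma_e(x_r).$$

*Proof.* If $u=e+x+c\in\Omega$, then $L_{e+r}u+s\in\Omega$, so $x_r\in O_e$.

Let $y=L_{e+r}\gamma_e(x)=e+x_r+L_rf_e(x)$. By (3.1), the element $d=y-\gamma_e(x_r)$ of $V(e')$ satisfies $0\le d\le y$. Put $t=\lceil\gamma_e(x)\rceil\vee s$. Since $t'\le e+r$, we have $L_{t'}y=L_{t'}\gamma_e(x)=0$. Thus $d\in V(t)\cap V(e')=V(s)$ by Lemma 2.1. But also $d\le y\in V(s')$, so $d=0$. ∎

In particular, for $x\in O_e\cap V(e,r)$ we have $f_e(x)\in V(r)$, and $f_e(x)$ may be computed in the corner $V(e+r)$.

The next lemma says that third-order interference, in the sense of [So, N2], vanishes.

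**Lemma 3.2.** *For mutually orthogonal projections, $\Pi_{e,r+s}=\Pi_{e,r}+\Pi_{e,s}$.*

*Proof.* Passing to a corner, assume $e+r+s=1$. Any $w$ in the range of $\Pi_{e,r+s}-\Pi_{e,r}-\Pi_{e,s}$ lies in $W_e$ and has $w_r=w_s=0$. Scale $w$ so that $\|w\|<1$. Lemma 3.1 gives $L_rf_e(w)=L_sf_e(w)=0$. Since $f_e(w)\in V(r+s)_+$, this forces $f_e(w)=0$, so $w=0$. ∎

Fix $\theta\in(0,1)$ and define the *defect*
$$\Delta_e(x)=f_e(\theta x)-\theta^2f_e(x)\in V(e')\qquad(x\in O_e).$$

**Lemma 3.3.** *Let $x\in O_e$.*

(a) *If $e'=r+s$, then $L_r\Delta_e(x)=\Delta_e(x_r)$ and $\Delta_e(x)=L_r\Delta_e(x)+L_s\Delta_e(x)$.*

(b) *If $e=e_1+e_2$ and $x_i=\Pi_{e_i,e'}x$, then $x_i\in O_{e_i}$ and $\Delta_e(x)=\Delta_{e_1}(x_1)+\Delta_{e_2}(x_2)$.*

*Proof.* (a) The first identity is Lemma 3.1. For $y\in V(e,r)$ and $w\in V(e,s)$ with $y+w\in O_e$, put $B(y,w)=\Pi_{r,s}f_e(y+w)$. Both $y$ and $y+\theta w$ lie in $O_e$.

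Let $q=\lceil\gamma_e(y)\rceil\le e+r$. For $0\le\lambda\le1$, Lemma 3.1 gives
$$L_{e+r-q}\,\gamma_e(y+\lambda w)=L_{e+r-q}\,\gamma_e(y)=0,$$
so $\gamma_e(y+\lambda w)\in V(q+s)$. Consequently
$$\gamma_e(y+\theta w)-\theta\gamma_e(y+w)-(1-\theta)\gamma_e(y)\in V(q+s)\cap V(e')=V(s).$$
Applying $\Pi_{r,s}$ gives $B(y,\theta w)=\theta B(y,w)$. The same argument applies in the first variable, so $B(\theta y,\theta w)=\theta^2B(y,w)$. Since $x=x_r+x_s$ by Lemma 3.2, we obtain $\Pi_{r,s}\Delta_e(x)=0$.

(b) By Lemma 3.2, for $c\in V(e')$,
$$e+x+c=e_1+x_1+(e_2+x_2+c),$$
and the bracket lies in $V(e_1')$. Thus $x_1\in O_{e_1}$, and likewise $x_2\in O_{e_2}$. Also $f_{e_i}(x_i)\in V(e')$. Using (3.1) twice, the displayed element is positive if and only if $c\ge f_{e_1}(x_1)+f_{e_2}(x_2)$. Hence $f_e(x)=f_{e_1}(x_1)+f_{e_2}(x_2)$, and the same holds for $\theta x$. ∎

**Lemma 3.4.** *Let $x\in O_e$ and $r\le e'$. If $\kappa L_r\Delta_e(x)\ge\varepsilon r$ for some sign $\kappa$ and some $\varepsilon>0$, then $V(r,e'-r)=0$.*

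*Proof.* The element $a=\kappa\Delta_e(x_r)$ is positive with support $r$. For $t\le e'$, Lemma 3.3(a) gives $a=L_ta+L_{e'-t}a$. Thus $0\le L_ta\le a$, and $L_ta\in V(r)$. Apply Lemma 2.2 in $V(e')$. ∎

Call $y\in V(r,s)$ *full on $s$* if $\Pi_{r,t}y\ne0$ for every nonzero projection $t\le s$.

**Lemma 3.5.** *Let $r+e+d=1$ be projections and let $y\in V(r,e)$. There is a unique $s\le e$ such that $y\in V(r,s)$ and $y$ is full on $s$. If $V(r,d)=0$, then $V(s,d)=0$.*

*Proof.* Scale $y$ into $O_r$, and put $a=f_r(y)\in V(e)_+$. For $t\le r'$ we have $L_ta=f_r(\Pi_{r,t}y)$. So $\Pi_{r,t}y=0$ if and only if $t\perp\lceil a\rceil$. With Lemma 3.2, this shows that $s=\lceil a\rceil$ is the unique projection with the stated properties.

If $V(r,d)=0$, then $W_r=V(r,e)$. Hence $L_ta=f_r(\Pi_{r,t}y)\in V(e)$ for all $t\le r'$. Apply Lemma 2.2 in $V(r')$. ∎

## 4. Rigidity in rank two

In this section $Y$ is any order unit space and $G$ is its group of order automorphisms. Let $\partial$ be the set of nonzero boundary points of $Y_+$. A pair $(a,b)$ in $\partial$ is *transversal* if $a+b$ is an interior point.

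A *frame* for a transversal pair $(a,b)$ consists of:

- positive functionals $\alpha,\beta$ with $\alpha(a)=\beta(b)=1$ and $\alpha(b)=\beta(a)=0$;
- a homomorphism $\delta\mapsto A_\delta$ from the multiplicative group $(0,\infty)$ to $G$, with $A_\delta a=a$, $A_\delta b=\delta b$ and $A_\delta W=W$, where $W=\ker\alpha\cap\ker\beta$.

No continuity in $\delta$ is assumed. The maps $\delta A_{1/\delta}$ give a frame for $(b,a)$. For $\lambda,\mu>0$, the pair $(\lambda a,\mu b)$ lies in the $G$-orbit of $(a,b)$ and has a frame with the same $W$.

For a transversal pair and $0<\delta\le1$, put
$$m_{a,b}(\delta)=\sup\{\operatorname{dist}(v,\operatorname{span}\{a,b\}):\pm v\le a+\delta b\},$$
where distance is measured in the norm of the order unit $a+b$. This quantity is $G$-invariant and increasing in $\delta$. For fixed $\delta$ it is continuous in $(a,b)$, because $a+b$ and $a+\delta b$ are interior points and $a,b$ are linearly independent. Call $(a,b)$ *contracting* if $m_{a,b}(\delta)\to0$ as $\delta\to0$.

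Given a frame, $m_{a,b}(\delta)$ is the norm of $A_\delta$ on $Y/\operatorname{span}\{a,b\}\cong W$. So the pair is contracting if and only if $\|A_\delta|_W\|\to0$. By taking powers, it suffices that $\|A_\delta|_W\|<1$ for one $\delta<1$. The projection onto $W$ along $\operatorname{span}\{a,b\}$ has norm at most $2$, so
$$\pm v\le a+\delta b\ \Longrightarrow\ \|v-\alpha(v)a\|_{a+b}\le\delta+2m_{a,b}(\delta). \tag{4.1}$$

**Proposition 4.1.** *Suppose that every transversal pair has a frame and that some transversal pair is contracting. Then, for every frame and every $\lambda>0$, the linear map*
$$a\mapsto a,\qquad w\mapsto\lambda w\quad(w\in W),\qquad b\mapsto\lambda^2b$$
*is an order automorphism.*

*Proof.* This is clear if $\dim Y=2$, so let $\dim Y\ge3$.

**Step 1: all pairs are approximately conjugate.** Let $(a,b)$ be contracting. We make three observations.

(i) *If $(c,b)$ is transversal, then $(a,b)$ lies in the closure of its $G$-orbit. Hence $m_{c,b}=m_{a,b}$.* Indeed, $\alpha(c)=\alpha(c+b)>0$, and the pairs
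$$\bigl(A_\delta(c/\alpha(c)),\,A_\delta(b/\delta)\bigr)$$
converge to $(a,b)$ as $\delta\to0$.

(ii) *The point $a$ spans an extreme ray, and every transversal pair $(a,d)$ is contracting.* Both statements follow from (4.1). For the second, choose $K$ with $d\le K(a+b)$ and note that $a+\delta d\le(1+K\delta)(a+K\delta b)$.

(iii) *Every $c\in\partial\setminus\mathbb Ra$ is transversal to $a$.* Otherwise $a+c\in\partial$, and $(a+c,b)$ is transversal. By (i) and (ii), $a+c$ spans an extreme ray, so $c\in\mathbb Ra$.

Take an interior point outside $\operatorname{span}\{a,b\}$ and subtract the largest multiple of $b$ that leaves it positive. This gives $c\in\partial$ outside that span, with $(c,b)$ transversal. By (i), $(c,b)$ is contracting. By (iii) and (ii), so is $(c,a)$. By (i), so is $(b,a)$. Thus being contracting is symmetric.

By (ii), (iii) and symmetry, every point of $\partial$ is the first member of a contracting pair. Hence any two non-proportional points of $\partial$ form a contracting transversal pair.

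Given transversal pairs $(c,d)$ and $(a,b)$, choose $k\in\partial$ proportional to neither $b$ nor $d$. Apply (i) and its symmetric version along $(c,d)$, $(k,d)$, $(k,b)$, $(a,b)$. It follows that every transversal pair lies in the orbit closure of every other. In particular, all pairs have the same function $m$.

**Step 2: uniform convexity.** Fix any interior point as the order unit $1$. Let $\mathcal A$ be the set of $p$ such that $p$ and $p'=1-p$ both lie in $\partial$. Every non-scalar $v$ can be written as $\lambda r+\mu r'$ with $r\in\mathcal A$ and $\lambda>\mu$. Its norm in $Y/\mathbb R1$ is $(\lambda-\mu)/2$. So the unit vectors of this quotient are the classes of $2p$ with $p\in\mathcal A$.

Let $p,q\in\mathcal A$, and suppose that the class of $p+q$ has norm at least $1-\delta>0$. Write $u=(p+q)/2=\lambda r+\mu r'$ and $v=(p-q)/2$. Since $0\le\mu\le\lambda\le1$ and $\lambda-\mu\ge1-\delta$,
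$$\pm v\le u\le r+\delta r',\qquad \pm v\le1-u\le\delta r+r'.$$
In a frame for $(r,r')$, the second inequality gives $|\alpha(v)|\le\delta$. Then (4.1) gives $\|v\|\le2\delta+2m(\delta)$. So $Y/\mathbb R1$ is uniformly convex.

**Step 3: a central symmetry.** We use a fixed point argument, as in Yeadon's construction of the trace [Ye]. Let $\widehat Y$ be the norm ultrapower of $Y$ along a free ultrafilter on $\mathbb N$. The Banach space $\widehat Y/\mathbb R1$ is uniformly convex, so $\widehat Y$ is reflexive. Thus
$$\{\rho\in\widehat Y^*:\|\rho\|=\rho(1)=1\}$$
is nonempty, convex and weakly compact. By the Ryll-Nardzewski theorem, it contains a functional $\rho$ invariant under all surjective linear isometries of $\widehat Y$ that fix $1$.

Let $p\in\mathcal A$. By Step 1 there are $g_n\in G$ with $g_np\to p'$ and $g_np'\to p$. Then $g_n1\to1$, so $\|g_n\|\to1$ and $\|g_n^{-1}\|\to1$. Hence $(g_n)$ defines a surjective isometry of $\widehat Y$ that fixes $1$ and sends $p$ to $p'$. Therefore $\rho(p)=\rho(p')=\frac12$.

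The linear involution $Sv=2\rho(v)1-v$ of $Y$ thus sends $\lambda p+\mu p'$ to $\mu p+\lambda p'$. It is therefore an order automorphism.

**Step 4: conclusion.** Take a frame for $(a,b)$ and apply Step 3 with the order unit $a+b$. Then $S$ interchanges $a$ and $b$.

Let $w\in W$ and $\varepsilon>0$. Since $(b,a)$ is contracting, $\pm\delta A_{1/\delta}w\le\varepsilon(a+b)$ for small $\delta$. Equivalently, $\pm w\le\varepsilon(\delta^{-1}a+b)$. So every positive functional vanishing at $a$ vanishes on $W$. Applied to $\alpha\circ S$, this gives $\rho|_W=0$. Hence $S=-I$ on $W$.

In the same way there is $S'\in G$ that interchanges $a$ and $\lambda b$ and equals $-I$ on $W$. The required map is $\lambda S'S$. ∎

## 5. The defect vanishes

**Proposition 5.1.** *$\Delta_e(x)=0$ for every projection $e$ and every $x\in O_e$.*

*Proof.* Suppose that $\Delta_e(x)\ne0$.

**Step 1: normalization.** By (P2) in $V(e')$, there are a nonzero projection $z\le e'$, a sign $\kappa$ and $\varepsilon>0$ with $\kappa L_z\Delta_e(x)\ge\varepsilon z$. Replace $x$ by $\Pi_{e,z}x$. By Lemma 3.3(a), this replaces the defect by $L_z\Delta_e(x)$.

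By Lemma 3.5, there is $s\le e$ such that $x\in V(z,s)$ and $x$ is full on $s$. By Lemma 3.3(b), we may replace $e$ by $s$. Passing to a corner, we obtain
$$e+z=1,\qquad\kappa\Delta_e(x)\ge\varepsilon z,\qquad x\text{ is full on }e .$$
By Lemma 3.3(a), $x$ is also full on $z$. By Lemma 3.4, $V(r,z-r)=0$ for all $r\le z$. So all projections of $V(z)$ commute, and $V(z)\cong C(X)$ by (P2).

**Step 2: every subprojection of $e$ or $z$ is cut out by a central projection.** Let $e=e_1+e_2$ and $x_i=\Pi_{e_i,z}x$. Then
$$\kappa\Delta_{e_1}(x_1)+\kappa\Delta_{e_2}(x_2)\ge\varepsilon z$$
in the commutative algebra $V(z)$. So we can write $z=z_1+z_2$ with $\kappa L_{z_i}\Delta_{e_i}(x_i)\ge\frac\varepsilon2z_i$. Lemma 3.4, applied to $e_1$ and to $e_2$, gives
$$V(z_1,e_2+z_2)=0=V(z_2,e_1+z_1). \tag{5.1}$$
Thus $x_1\in V(z_1,e_1)$, and $x_1$ is full on $e_1$. Lemma 3.5 gives $V(e_1,e_2+z_2)=0$. By Lemma 3.2, $W_{e_1+z_1}=0$, so $e_1+z_1$ is central.

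Now let $r\le z$ and $y=\Pi_{e,r}x$. Let $e_1\le e$ be the projection given by Lemma 3.5 for $y$, and construct $e_2,z_1,z_2$ as above. We claim that $r=z_1$.

- Since $V(r,z-r)=0$, Lemma 3.5 gives $V(e_1,z-r)=0$. With (5.1), this gives $\Pi_{e,(z-r)z_1}=0$.
- Since $y\in V(e_1,r)$ and $V(e_1,z_2)=0$, we have $\Pi_{e,rz_2}x=\Pi_{e_1,rz_2}y=0$.

As $x$ is full on $z$, we get $(z-r)z_1=rz_2=0$, which proves the claim.

Let $Z$ be the span of the central effects. By (P2), $Z\cong C(T)$, where the compact space $T$ has a base of clopen sets. The formula $cv=L_cv$ for $c\in Z_+$ makes $V$ a $Z$-module, and every $L_a$ is $Z$-linear.

Call a projection $q$ *faithful* if $cq\ne0$ for every nonzero central projection $c$. In that case $c\mapsto cq$ is an isometric order embedding of $Z$ in $V(q)$.

If a central projection $c$ has $ce=0$, then $c\le z$ and $V(e,c)\subseteq W_c=0$, so $c=0$ by fullness. Thus $e$ is faithful, and likewise $z$. By density of the simple elements,
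$$V(e)=Ze,\qquad V(z)=Zz. \tag{5.2}$$

**Step 3: $V$ has rank two over $Z$.** Call $q$ *balanced* if $q$ and $q'$ are both faithful. We prove:

(a) $V(q)=Zq$ for every balanced $q$.

(b) Every $v\in V$ equals $\lambda q+\mu q'$ for some balanced $q$ and some $\lambda\ge\mu$ in $Z$.

Write $L_ev=\omega_e(v)e$ and $L_zv=\omega_z(v)z$, and put $\varphi=\frac12(\omega_e+\omega_z)$. The map $\varphi:V\to Z$ is positive, unital and $Z$-linear, and it vanishes on no nonzero positive element. For $a\ge0$ put $\mathrm c(a)=\lceil\varphi(a)\rceil$. A central projection annihilates $a$ if and only if it annihilates $\mathrm c(a)$.

*Proof of (a).* It suffices to show that each projection $t\le q$ equals $\mathrm c(t)q$. Suppose not. Passing to the corner of a nonzero central projection preserves (5.2). Passing to the corner of $\mathrm c(\mathrm c(t)q-t)$, we may assume that $t$, $q-t$ and $q'$ are all faithful. Then
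$$cq\not\le e\quad\text{and}\quad ce\not\le q\qquad\text{for every nonzero central projection }c. \tag{5.3}$$
Indeed, if $cq\le e$, then (5.2) and faithfulness force the orthogonal projections $ct$ and $c(q-t)$ both to equal $ce$. If $ce\le q$, then $cq'\le cz$, so $cq'=cz$ and $cq=ce$, which was just excluded.

Put $\xi=1+\omega_e(q)/4$. Then $\xi^{-1}(e+q/4)$ has $V(e)$-component $e$, and its $W_e$-component $y$ has norm at most $\frac12$. By (3.1) and (5.2),
$$\xi^{-1}(e+q/4)=\gamma_e(y)+\zeta z\qquad\text{with }\zeta\in Z_+.$$
Suppose $\zeta=0$. Then $k=\lceil\gamma_e(y)\rceil$ dominates $e$ and $q$, and $k-e\in V(k)\cap V(z)=0$. This gives $q\le e$, contrary to (5.3). So $\zeta\neq0$. Pass to a central corner on which $\zeta$ is invertible. By (3.2), we then have $e+q\in\Omega$.

Apply Lemma 2.1 to $u=e+q$ and $p=e$. The largest element $b$ satisfies $0\le b-e\le q$ and $b-e\in Ze$. By (5.3), $b=e$. Therefore
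$$V(e)\cap V(q)=0,\qquad V(e\vee t)\cap V(q)=V(t).$$
Write $e\vee t=e+dz$ with $d$ a central projection. Then $(1-d)t\in V(e)\cap V(q)=0$, so $d=1$. Thus $V(q)=V(t)$, contradicting the faithfulness of $q-t$.

*Proof of (b).* Let $a_\pm$ be the positive and negative parts of $v-\varphi(v)$. Then $\varphi(a_+)=\varphi(a_-)$, so $\mathrm c(a_+)=\mathrm c(a_-)=:c$. Put $q=\lceil a_+\rceil+(1-c)e$. Since $q'\ge\lceil a_-\rceil+(1-c)z$, the projection $q$ is balanced. By (a), $a_+\in Z_+q$ and $a_-\in Z_+q'$. This proves (b).

For balanced $q$, define $\omega_q:V\to Z$ by $L_qv=\omega_q(v)q$. This map is positive, unital and $Z$-linear. By (P1),
$$b_n\downarrow0\ \Longrightarrow\ \omega_q(b_n)\downarrow0\ \text{ in }Z. \tag{5.4}$$
For $v$ as in (b), put $h(v)=\lambda$. Then $v\le h(v)$, and $h(v)$ is the largest of the elements $\omega_r(v)$ with $r$ balanced. Hence $h:V\to Z$ is well defined, monotone, sublinear and norm continuous. Also $h(v+c)=h(v)+c$ for $c\in Z$, and $h(cv)=c\,h(v)$ for $c\in Z_+$.

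**Step 4: no fibre has a contracting pair.** Fix $\tau\in T$. Put $N(v)=\max(h(v),h(-v))$, and let $Y_\tau$ be the quotient of $V$ by the kernel of the seminorm $v\mapsto N(v)(\tau)$. Declare $\bar v\ge0$ if $h(-v)(\tau)\le0$. Then $Y_\tau$ is an order unit space with norm $\|\bar v\|=N(v)(\tau)$, and $\overline{cv}=c(\tau)\bar v$ for $c\in Z$.

A positive $\bar v$ has the positive lift $v+h(-v)_+$, so interior points lift to $\Omega$. A positive $Z$-linear map $L$ descends to a positive map of $Y_\tau$, because $\pm Lv\le\|L1\|N(v)$.

Every transversal pair $(a,b)$ in $Y_\tau$ has a frame. To see this, apply $L_u^{-1}$ for a lift $u\in\Omega$ of $a+b$, so that $a+b=1$. By Step 3(b), $(a,b)=(\bar q,\bar q')$ for some balanced $q$. A frame is given by $\omega_q(\cdot)(\tau)$, $\omega_{q'}(\cdot)(\tau)$ and $A_\delta=L_{q+\delta q'}$. Its space $W$ is the image of $W_q$.

Write $f_e(x)=\xi_1z$ and $f_e(\theta x)=\xi_\theta z$ with $\xi_1,\xi_\theta\in Z$. The image of $\gamma_e(x)$ is not an interior point. Otherwise $\gamma_e(x)\ge\eta c\ge\eta cz$ for some $\eta>0$ and some nonzero central projection $c$, contrary to (3.1). Together with (3.2), this shows that for real $\lambda$,
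$$\bar e+\bar x+\lambda\bar z\text{ is interior}\iff\lambda>\xi_1(\tau).$$
The same holds for $\theta x$ and $\xi_\theta$.

If $Y_\tau$ had a contracting pair, Proposition 4.1 would now give $\xi_\theta(\tau)=\theta^2\xi_1(\tau)$. This contradicts $\kappa\Delta_e(x)\ge\varepsilon z$.

**Step 5: a decreasing sequence that stays large.** Let $q$ be balanced, let $0<\delta<1$, and put $A=L_{q+\delta q'}$. By Step 4, for each $\tau$ the map $A$ has norm at least $1$ on the image of $W_q$ in $Y_\tau$. So there is $w\in W_q$ with
$$N(w)(\tau)<1,\qquad h(Aw)(\tau)>1-\delta .$$
These inequalities persist on a clopen neighbourhood of $\tau$. Patching over a finite clopen partition of $T$, we obtain $w\in W_q$ with $\pm w\le1$ and $h(Aw)\ge1-\delta$.

Put $b=\frac12A(1+w)$. Then $0\le b\le q+\delta1$ and $\omega_q(b)=\frac12$. Also $b\ge Aw$, so $h(b)\ge1-\delta$. By Step 3(b), there is a balanced $r$ with $(1-\delta)r\le b$. Hence
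$$r\le q+2\delta1,\qquad\omega_q(r)\le\tfrac12+\delta .$$

Iterate this construction, starting from $q_1=e$ and using $\delta_n=2^{-n}$ to obtain $q_{n+1}$ from $q_n$. The positive elements $a_n=q_n+4\delta_n1$ decrease. Put $b_n=a_n-\inf_ka_k$. Then
$$b_n\downarrow0,\qquad h(b_n)\ge\omega_{q_n}(a_n-a_{n+1})\ge\tfrac12 . \tag{5.5}$$

**Step 6: contradiction.** We adapt the proof of Simons' inequality [Si] to $Z$-valued functionals. We construct elements $0\le y_n\le b_n$ inductively. Write $v_n=\sum_{j\le n}2^{-j}y_j$, with $v_0=0$.

Given $v_{n-1}$, the elements
$$\psi_k=h(v_{n-1}+2^{1-n}b_k)\qquad(k\ge n)$$
decrease to an infimum $m_n$ in $Z$. The central projections $1-\lceil(\psi_k-m_n-4^{-n-1})_+\rceil$ increase with $k$. Their supremum is $1$, since on its complement $\psi_k\ge m_n+4^{-n-1}$ for all $k$. Taking differences gives orthogonal central projections $c_{n,k}$, $k\ge n$, with supremum $1$, such that $\psi_k\le m_n+4^{-n-1}$ on $c_{n,k}$. Put
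$$y_n=\sup_K\sum_{k=n}^Kc_{n,k}b_k .$$
Then $0\le y_n\le b_n$ and $c_{n,k}y_n=c_{n,k}b_k$. The clopen sets $c_{n,k}$, $k\ge n$, have dense union in $T$, so
$$h(v_{n-1}+2^{1-n}y_n)\le m_n+4^{-n-1}. \tag{5.6}$$

Let $v=\lim v_n$, a norm limit. We claim that $h(v)\ge m_n$ for all $n$. For $J\ge n$, the element $v_J+2^{-J}y_J$ equals $v_{n-1}+2^{1-n}y$, where $y$ is a convex combination of $y_n,\dots,y_J$. On each clopen set $c_{n,k_n}\cdots c_{J,k_J}$ we have $y\ge b_k$ with $k=\max_jk_j$. These sets have dense union, so $h(v_J+2^{-J}y_J)\ge m_n$. Letting $J\to\infty$ proves the claim.

By Step 3(b), there is a balanced $q$ such that $\omega=\omega_q$ satisfies $\omega(v)=h(v)$. Put $w_n=2^{n-1}(v-v_{n-1})$. Then
$$w_1=v,\qquad w_n\le b_n,\qquad w_{n+1}=2w_n-y_n .$$
By (5.6) and the claim,
$$\omega(v_{n-1}+2^{1-n}y_n)\le\omega(v)+4^{-n-1},$$
that is, $\omega(y_n)\le\omega(w_n)+2^{-n-3}$. Hence $\omega(w_{n+1})\ge\omega(w_n)-2^{-n-3}$. By (5.5), $\omega(w_1)=h(v)\ge m_1\ge\frac12$. Therefore
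$$\omega(b_n)\ge\omega(w_n)\ge\tfrac12-\tfrac18\qquad\text{for all }n .$$
This contradicts (5.4). ∎

## 6. Proof of the Theorem

**Order derivations.** Call a bounded operator $D$ on $V$ an *order derivation* if $\exp(sD)$ is positive for all real $s$. We claim that $H_p=L_p-L_{p'}$ is an order derivation for every projection $p$.

For $0<\theta<1$, let $M_\theta=L_p+\theta\,\Pi_{p,p'}+\theta^2L_{p'}$. Given $u\in\Omega$, put $a=L_pu$. The order automorphism $g=L_{a+p'}$ commutes with $L_p$ and $L_{p'}$ and sends $p$ to $a$. So $g^{-1}u=p+x+c$ with $x\in O_p$ and $c\ge f_p(x)$. By Proposition 5.1, $\theta^2c\ge f_p(\theta x)$. Hence
$$M_\theta u=g(p+\theta x+\theta^2c)\ge0 .$$
Since $\Omega$ is dense in $V_+$, the map $M_\theta$ is positive. Thus $\exp(sH_p)=\exp(s)\,M_{\exp(-s)}$ is positive for $s>0$. As $H_{p'}=-H_p$, the claim follows.

**The identity (A1).** The following commutator argument is due to Iochum and Shultz [IS]; see also [AS2, Chapter 9].

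If $D$ is an order derivation, then $L_p\exp(sD)p'$ is positive for all $s$ and vanishes at $s=0$. Therefore $L_pDp'=0$, and likewise $L_{p'}Dp=0$.

For projections $p,q$, put $D=[H_p,H_q]$. This is an order derivation, by the formula
$$\exp[A,B]=\lim_n\bigl(\exp(A/n)\exp(B/n)\exp(-A/n)\exp(-B/n)\bigr)^{n^2}.$$
Let $k=D1$. Using $L_pH_p=L_p$, $L_{p'}H_p=-L_{p'}$ and $H_p1=p-p'$, we get
$$L_pk=2L_pH_qp'=0,\qquad L_{p'}k=-2L_{p'}H_qp=0 .$$
So $H_pk=0$, and by symmetry $H_qk=0$. Hence $Dk=0$, and $\exp(sD)1=1+sk$ is positive for all real $s$. This forces $k=0$.

With $T_p=\frac12(I+H_p)$, the equation $k=0$ reads
$$T_pq=T_qp,$$
which is (A1).

**The Jordan product.** We now follow [N1, Theorem 5.1]. For finite linear combinations $a=\sum_i\alpha_ip_i$ and $b=\sum_j\beta_jq_j$ of projections, define
$$a*b=\sum_i\alpha_iT_{p_i}b=\sum_j\beta_jT_{q_j}a .$$
The two expressions show that $*$ is well defined, commutative, bilinear and separately continuous on the span of the projections.

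A simple element of norm at most $1$ is a convex combination of elements $p-p'$. Moreover $(p-p')*b=H_pb$ and $\|H_p\|\le1$. By density of the simple elements, $\|a*b\|\le\|a\|\|b\|$, and $*$ extends continuously to $V$.

We have $1*b=b$, $p*p=p$, and $p*q=0$ for $p\perp q$. So $*$ agrees with the pointwise product on every algebra $C$ in (P2). In particular, $a*b=a\circ b$ when $a\mid b$, the set of squares is exactly $V_+$, and
$$\|a*a\|=\|a\|^2,\qquad\|a*a\|\le\|a*a+b*b\| .$$

The operators $T_p$ and $T_q$ commute when $p\perp q$. So the Jordan identity $a^2*(a*b)=a*(a^2*b)$ holds for simple $a$, and by continuity for all $a$. Thus $V$ is a JB-algebra with the given order. For a projection $p$,
$$U_p=2T_p^2-T_p=L_p .$$

The algebra $V$ is monotone $\sigma$-complete by (P1). If $E$ is normal, rescaling bounded increasing nets into $E$ shows that $V$ is monotone complete. A monotone complete JB-algebra with a separating set of normal states is a JBW-algebra by definition.

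**The converse.** Let $V$ be a monotone complete, or monotone $\sigma$-complete, unital JB-algebra. By [W3], $[0,1]$ is a SEA under $a\circ b=U_{\sqrt a}\,b$. It remains to check (S6).

For $a\ge0$, the map $U_a$ is a norm limit of the order automorphisms $U_{a+\varepsilon1}$. It therefore preserves suprema of bounded increasing nets.

By the Shirshov–Cohn theorem [HS, 7.2.5], the JB-algebra generated by $1$ and two effects $a,b$ embeds in a C\*-algebra. There, $a\mid b$ is equivalent to $ab=ba$ [W3]. By the Kleinecke–Shirokov theorem, this is equivalent to $[a,[a,b]]=0$, that is, to
$$(2U_a+U_{a^2}+I)\,b=U_{1+a^2}\,b .$$
Both sides preserve suprema of increasing nets in $b$. This proves (S6) and completes the proof of the Theorem. ∎
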